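\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\begin{frontmatter}

\title{Sub-optimality of edge-preserving difference priors:\\ the exponent $4/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markov random fields with Cauchy, Student or horseshoe differences are widely used as priors for images with edges. We determine whether they recover images of bounded variation at the minimax rate, as total variation penalization does. They do not, in any dimension $d\ge2$. With $n$ pixels the minimax mean squared error is $n^{-1/d}$, whereas no choice of the global scale, even a data-driven one, makes the posterior contract faster than $n^{-4/(5d)}$. Priors with polynomial tails attain this second rate, so the exponent is exact. In the plane the posterior mean obeys the same lower bound. All rates are up to logarithmic factors.
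\end{abstract}

\end{frontmatter}

\section{Introduction}

Recovering a picture with sharp boundaries from noisy pixels is a basic task in imaging and spatial statistics. The standard point estimate penalizes total variation \cite{ROF}, and its theory is well developed. On a grid with $n$ pixels in dimension $d\ge2$, its mean squared error over images of bounded variation is $n^{-1/d}$ up to logarithms. This rate is minimax, and linear smoothers cannot reach it \cite{HR,SWT}.

To quantify uncertainty, one replaces the penalty by a prior on the differences between neighbouring pixels. The total variation estimate is the posterior mode for Laplace differences. Lassas and Siltanen \cite{LS} showed, on the line, that this prior ceases to preserve edges as the grid is refined. The usual remedy is to use heavier tails, an idea already present in \cite{GR}. Cauchy \cite{MRHL,SCR} and horseshoe \cite{UDH} differences have been developed for this purpose, and the Cauchy field is part of general-purpose software \cite{CUQI}. Does the remedy work? That is, can the posterior of a heavy-tailed difference prior match the minimax rate over images of bounded variation?

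As far as we know this question has been open for every $d\ge2$, with neither an upper bound nor a lower bound beyond the minimax one. The contraction theorems for heavy-tailed differences in \cite{SC,Ban} concern piecewise constant signals and priors along a chain. For spatially inhomogeneous functions, Gaussian priors are known to be sub-optimal \cite{AW}, and rates are available for series priors with Laplace or heavier tails \cite{ADH,AC,ACE}. These arguments use Gaussianity or independent coordinates. On a grid there are $dn$ differences but only $n$ pixels, so the differences are strongly dependent. The fluctuations of such fields have been studied in statistical mechanics \cite{BS,Sel,BCS}. Posterior rates require something else, namely the exponentially small mass that the prior gives to a neighbourhood of a prescribed image.

We obtain this mass by the method that Bhattacharya, Dunson, Pati and Pillai \cite{BDPP} used to prove that the Bayesian Lasso is sub-optimal for sparse normal means. One conditions on the local scales of a Gaussian scale mixture, estimates the Gaussian mass near the truth, and integrates the scales out. A comparison with the mass of a larger neighbourhood then shows that the posterior misses the truth. For sparse means, polynomial tails cure the problem \cite{PKV}. For images they turn out to cure only part of it.

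Our results go in two directions. First, for a class of mixtures that contains all the priors named above, we construct an image at which the posterior squared error per pixel is at least $n^{-4/(5d)}$, up to logarithms, simultaneously for all values of the global scale. For $d=2$ the posterior mean is no better. Second, we show that mixtures with polynomial tails attain this rate, with a hyperprior that does not depend on the truth. The main new tool is a bound on the dependent local scales (Lemma \ref{lem:detour}): every edge has a short detour whose resistance has bounded mean, however heavy the tails.

The proofs also identify what goes wrong. Edges are not the difficulty, since the same posterior attains the rate $n^{-1/d}$ on piecewise smooth images. The difficulty is faint texture. The prior charges for a discontinuity in proportion to its length even when the contrast is low, whereas total variation charges length times contrast.

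The results are stated in Sections \ref{sec:prior} and \ref{sec:post} and proved in Section \ref{sec:proofs}. Section \ref{sec:aux} collects the auxiliary lemmas, whose proofs are in the Appendix.

\section{Preliminaries}

Fix $d\ge2$. Let $N\ge8$ be a power of two and $n=N^d$. An image is a real function on the periodic grid $(\mathbb Z/N\mathbb Z)^d$, and $\norm{\cdot}$ is the Euclidean norm. For a nearest-neighbour edge $e$, with an arbitrary orientation, $\nabla_e\theta$ is the difference of $\theta$ across $e$. Put
\[
\TV(\theta)=\sum_e|\nabla_e\theta|,\qquad \Theta(v)=\{\theta:\TV(\theta)\le vn\}.
\]
Discretized functions of bounded variation correspond to $v\asymp N^{-1}=n^{-1/d}$. We allow any sequence
\begin{equation}\label{eq:v}
N^{-1}\le v\le N^{-\gamma},\qquad \gamma\in(0,1)\text{ fixed}.
\end{equation}
Let $H$ be the space of images with zero sum. Determinants, traces and inverses are taken on $H$. Set $\Lambda_n=\log n$ if $d=2$ and $\Lambda_n=1$ if $d\ge3$.

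Limits are as $N\to\infty$. Positive constants $c,C$ depend only on $d$ and on the constants in conditions (A) and (B) below. They may change from line to line unless they are numbered.

\section{Concentration properties of difference priors}\label{sec:prior}

\subsection{Motivation}

Let $f$ be a probability measure on $(0,\infty)$ and let $\tau>0$ be a global scale. The difference prior $\Pi_\tau$ has density on $H$ proportional to
\begin{equation}\label{eq:prior}
\prod_e\rho(\nabla_e\theta/\tau),\qquad
\rho(t)=\int(2\pi\psi)^{-1/2}e^{-t^2/(2\psi)}f(d\psi).
\end{equation}
The measure $f$ may depend on $n$. Throughout the paper we assume that, for a fixed $K\ge1$,
\begin{equation}\tag{A}
\rho(1)\ge1/K,\qquad \rho(s)\le K(t/s)^{1/(4d)}\rho(t)\quad\text{for }0<s<t\le1 .
\end{equation}
This fixes the unit of scale and limits the pole at zero. It does not restrict the tails. It holds for every fixed bounded $\rho$, such as the Gaussian, Laplace, Student and Cauchy densities. It holds for the horseshoe, where $\rho(t)\asymp\log(1+t^{-2})$ \cite{CPS}. It also holds uniformly for the spike-and-slab laws $f=(1-p)\delta_1+p\delta_A$ with $p\le1/2$ and $A\ge1$.

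For the positive results we need polynomial tails: for some fixed $\beta>1$ and $t_0$,
\begin{equation}\tag{B}
f([t,t^\beta])\ge t^{-\beta}\quad\text{for all }t\ge t_0 .
\end{equation}
The Student, Cauchy and horseshoe densities satisfy (B).

Attach a local scale $\psi_e$ to each factor of \eqref{eq:prior}, and define $L_\psi$ by $u^\T L_\psi u=\sum_e(\nabla_eu)^2/\psi_e$. Then
\[
\theta\mid\tau,\psi\sim\mathrm N(0,\Sigma),\qquad \Sigma=\tau^2L_\psi^{-1}.
\]
In contrast to \cite{BDPP}, the local scales are dependent. Their law does not involve $\tau$ and is proportional to $w(\psi)\prod_ef(d\psi_e)$, where
\[
w(\psi)=\Big(\det L_\psi\prod_e\psi_e\Big)^{-1/2},\qquad
\det L_\psi=n\sum_{\text{spanning trees }\mathcal T}\ \prod_{e\in\mathcal T}\psi_e^{-1}.
\]
The second formula is the matrix-tree theorem. It shows that $\det L_\psi$ is nonincreasing and $\psi_e\det L_\psi$ is nondecreasing in $\psi_e$. Hence $w$ is nonincreasing in every coordinate, and
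\begin{equation}\label{eq:w}
w(\psi')\ge w(\psi)\prod_e\min\{1,(\psi_e/\psi_e')^{1/2}\}.
\end{equation}
It also shows that $\Pi_\tau$ is proper. Each edge lies in a fraction $p=(n-1)/(dn)>1/(4d)$ of the trees, so the arithmetic--geometric mean inequality bounds $w$ by a multiple of $\prod_e\psi_e^{(p-1)/2}$. Moreover $\int\psi^{(p-1)/2}f(d\psi)$ is a multiple of $\int|t|^{p-1}\rho(t)\,dt$, which is finite by (A).

Write $S=\Sigma(I+\Sigma)^{-1}$ and $\norm{u}_\Sigma^2=u^\T\Sigma^{-1}u$. In place of the shifted small-ball inequalities of \cite{BDPP} we use their smoothed form, which is an identity:
\begin{equation}\label{eq:soft}
\bbE\big[e^{-\norm{\theta-z}^2/2}\mid\tau,\psi\big]
=\det(I+\Sigma)^{-1/2}\,e^{-z^\T(I-S)z/2},\qquad z\in H.
\end{equation}
We shall also use
\begin{equation}\label{eq:var}
z^\T(I-S)z=\min_{u\in H}\big\{\norm{z-u}^2+\norm{u}_\Sigma^2\big\},\qquad
z^\T Sz=\max_{u\in H\setminus\{0\}}\frac{\ip zu^2}{\norm u^2+\norm u_\Sigma^2},
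\end{equation}
where the minimum is attained at $u=Sz$.

\subsection{Prior concentration around stripes}

Let $\ell$ be even, let $k\ge1$ with $k\ell\le N$, and let $a>0$. Cut the slab $\{0\le x_1<k\ell\}$ into $M=kN^{d-1}$ segments $I_1,\dots,I_M$, each consisting of $\ell$ consecutive pixels in the first coordinate direction. The \emph{stripe image} $\theta_0$ equals $a$ on the first half of each segment, $-a$ on the second half, and $0$ off the slab. Thus
\begin{equation}\label{eq:stripe}
\theta_0\in H,\qquad\norm{\theta_0}^2=M\ell a^2,\qquad\TV(\theta_0)\le4aM .
\end{equation}

\begin{theorem}\label{thm:stripe}
There is $c_1>0$ such that, for every stripe image and every $\tau$ with $\tau^2\ell\le c_1a^2$,
\[
\Pi_\tau\big(\norm{\theta-\theta_0}\le\norm{\theta_0}/2\big)\le e^{-c_1M}.
\]
\end{theorem}

The exponent counts the segments and does not decrease with the contrast $a$. For small $a$ it is much larger than $\TV(\theta_0)$, and heavier tails do not change this.

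\subsection{Prior concentration under polynomial tails}

In the other direction, concentration is governed by the weak membrane energy of Blake and Zisserman \cite{BZ},
\[
\W_\tau(\theta_0)=\min_u\Big\{\norm{u-\theta_0}^2+\sum_e\min\big(1,(\nabla_eu)^2/\tau^2\big)\Big\}.
\]

\begin{theorem}\label{thm:mass}
Assume (B). For $N$ large, $1/n\le\tau\le1$ and $\theta_0\in H$ with $\TV(\theta_0)\le n$,
\begin{equation}\label{eq:mass}
\int e^{-\norm{\theta-\theta_0}^2/2}\,d\Pi_\tau\ge\exp\big[-C\{n\tau^2+\W_\tau(\theta_0)\}\log n\big].
\end{equation}
Furthermore,
\begin{equation}\label{eq:approx}
\W_\tau(\theta_0)\le C\tau^{-1/2}\,\TV(\theta_0).
\end{equation}
\end{theorem}

For stripes with $\ell\asymp1/\tau$ and $a\asymp\tau^{1/2}$, the right side of \eqref{eq:approx} is of order $M$, which is the exponent in Theorem \ref{thm:stripe}.

\section{Posterior lower and upper bounds in denoising}\label{sec:post}

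We now observe
\[
y=\theta_0+\xi,\qquad\xi\sim\mathrm N_n(0,I).
\]
The centred image receives the prior $\Pi_\tau$, and the average grey level receives a flat prior. We write $\Pi_\tau(\cdot\mid y)$ for the posterior, and $\Pi_g(\cdot\mid y)$ for the posterior when $\tau$ has a prior $g$. Up to logarithms, the minimax value of $n^{-1}\bbE\norm{\hat\theta-\theta_0}^2$ over $\Theta(v)$ is $v$, and total variation penalization attains it \cite{HR,SWT}.

\begin{theorem}\label{thm:lower}
Let $v$ satisfy \eqref{eq:v}. There are images $\theta_0\in\Theta(v)$, bounded by one and depending on $f$ only through $K$, such that
\[
\bbE_{\theta_0}\ \sup_{\tau>0}\ \Pi_\tau\Big(n^{-1}\norm{\theta-\theta_0}^2\le c\,(v/\Lambda_n)^{4/5}\ \Big|\ y\Big)\to0 .
\]
\end{theorem}

The supremum is inside the expectation. The theorem therefore covers every hyperprior, since $\Pi_g(\cdot\mid y)$ is a mixture of the $\Pi_\tau(\cdot\mid y)$, as well as every empirical Bayes or cross-validated choice of $\tau$.

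A posterior can be too diffuse and still have an accurate mean. For planar images this does not happen here.

\begin{theorem}\label{thm:mean}
Let $d=2$ and let $v$ satisfy \eqref{eq:v}. For $N$ large there is $\theta_0\in\Theta(v)$, bounded by one, such that for every probability measure $g$ on $(0,\infty)$ the mean $\hat\theta$ of $\Pi_g(\cdot\mid y)$ satisfies
\[
n^{-1}\,\bbE_{\theta_0}\norm{\hat\theta-\theta_0}^2\ge v^{4/5}(\log n)^{-13}.
\]
\end{theorem}

The next result shows that the exponent $4/5$ is exact. Put
\[
\mathcal R(\theta_0)=\TV(\theta_0)+\min_{n^{-1/2}\le\tau\le1}\{n\tau^2+\W_\tau(\theta_0)\}.
\]

\begin{theorem}\label{thm:upper}
Assume (B), and let $g$ have density proportional to $\exp(-\tau^2n\log n)$ on $(0,\infty)$. Then, uniformly over $\theta_0$ with $\TV(\theta_0)\le n$,
\[
\bbE_{\theta_0}\Pi_g\big(\norm{\theta-\theta_0}^2>C\,\mathcal R(\theta_0)(\log n)^4\mid y\big)\to0 .
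\]
In particular, for $v$ as in \eqref{eq:v},
\[
\sup_{\theta_0\in\Theta(v)}\bbE_{\theta_0}\Pi_g\big(n^{-1}\norm{\theta-\theta_0}^2>Cv^{4/5}(\log n)^4\mid y\big)\to0 .
\]
\end{theorem}

The exponent comes from balancing two errors. Posterior draws fluctuate by about $\tau$ at each pixel, and the texture lost at scale $\tau$ can contribute $v\tau^{-1/2}$ to the mean squared error. The sum $\tau^2+v\tau^{-1/2}$ is smallest at $\tau\asymp v^{2/5}$.

Theorem \ref{thm:upper} also confirms that heavy tails handle edges. Suppose that $\theta_0$ is bounded and that its differences are $O(1/N)$ outside a set of $O(N^{d-1})$ edges. Taking $\tau=N^{-1/2}$ and $u=\theta_0$ gives $\mathcal R(\theta_0)=O(N^{d-1})$, and hence the rate $n^{-1/d}(\log n)^4$.

We have not optimized the logarithms. Our results concern direct observations and the priors \eqref{eq:prior}. We make no claim about isotropic or higher-order differences, or about sequences of mixing laws for which (A) fails.

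\section{Auxiliary results}\label{sec:aux}

Join the endpoints of each edge $e$ by three edge-disjoint paths that avoid $e$ and lie in a coordinate plane. When $e$ joins $(0,0)$ to $(1,0)$, two of the paths go around the adjacent unit squares. The third has nine edges and turns at $(-1,0)$, $(-1,2)$, $(2,2)$ and $(2,0)$. Let $\Gamma_e$ consist of $e$ and these fifteen edges. Let $r_e$ be the smallest of the three sums of $\psi$ along a path.

The first lemma allows us to replace $\psi_e$, which may have no moments at all, by $r_e$, which has bounded mean. Edge-disjoint routes were used by Sellke \cite{Sel} to sharpen tail bounds for random surfaces under a moment condition. Here the determinant in $w$ supplies the decay.

\begin{lemma}\label{lem:detour}
\textup{(i)} For $u\in H$, $\sum_e(\nabla_eu)^2/(\tau^2r_e)\le C\norm u_\Sigma^2$.

\textup{(ii)} Under the prior, $\bbP(r_e>t\mid\psi_{e'},\,e'\notin\Gamma_e)\le Ct^{-3/2}$ for all $t>0$.
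\end{lemma}

Define
\[
T=\sum_e\min(1,\tau^2r_e),\qquad
Y=\sum_{j=1}^M\min\Big(1,\ \tau^2\ell\sum_{e\subset I_j}r_e\Big),
\]
where $Y$ refers to the segments of a stripe image. Let $\bbE_\tau$ denote prior expectation at fixed $\tau$.

\begin{lemma}\label{lem:mgf}
There are constants $m$ and $C_2$ such that, for all $\tau>0$,
\[
\bbE_\tau e^{T/m}\le e^{C_2n\tau^2},\qquad\bbE_\tau e^{Y/m}\le e^{C_2M\tau^2\ell^2}.
\]
\end{lemma}

The next lemma shows that $T$ acts as an effective dimension. It rests on the relation between Haar coefficients and total variation \cite{CDPX}. Part (ii) is similar in spirit to the noise bound of \cite{HR}.

\begin{lemma}\label{lem:haar}
\textup{(i)} $\bbE_\tau\norm\theta^2=\bbE_\tau\tr\Sigma\le C_0n\tau^2\Lambda_n$, and $\tr S\le CT\log n$.

\textup{(ii)} Let $\xi$ be standard Gaussian on $H$. On an event $\Omega$ of probability at least $1-2/n$, for all $\tau$, $\psi$ and $u,z\in H$,
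\[
|\ip\xi{u-z}|\le C(\log n)^{3/2}\big\{T^{1/2}(\norm{u-z}+\norm u_\Sigma)+\TV(z)\big\},
\]
and $\xi^\T S\xi\le CT(\log n)^3$.
\end{lemma}

Two further lemmas control small local scales. In both, $\tau$ is fixed, $0<\sigma\le\min(\tau,1)$, and $\bbP$ is either the prior law of $(\theta,\psi)$ or its posterior law given an arbitrary $y$.

\begin{lemma}\label{lem:site}
\textup{(i)} There is $c_2>0$ such that $\Pi_\tau(\norm{\theta-\theta_0}^2\le c_2n\sigma^2\mid y)\le2^{-n}$ for all $y$ and $\theta_0$.

\textup{(ii)} For every set $A$ of edges and $0<\varepsilon<1$,
\[
\bbP(\tau^2\psi_e<\varepsilon\sigma^2\text{ for all }e\in A)\le(C\varepsilon^{1/8})^{|A|/(2d)}.
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $u\in H$ and let $J$ be a set of edges. There is $\tilde u=\tilde u(\psi)\in H$, with values in $[\min u,\max u]$, such that
\[
\bbE\Big[\norm{\tilde u-u}^2+\sum_{e\notin J}\frac{(\nabla_e\tilde u)^2}{\tau^2\psi_e}\Big]\le\frac C{\sigma^2}\sum_{e\notin J}(\nabla_eu)^2 .
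\]
\end{lemma}

The last lemma passes from prior to posterior. It is a version of the evidence bound of \cite{GGV} and of the criterion of Castillo \cite{Cas} on which \cite{BDPP} relies.

\begin{lemma}\label{lem:ratio}
Let $\Pi$ be a prior for $(\theta,\tau,\psi)$ with $\int e^{-\norm{\theta-\theta_0}^2/2}d\Pi\ge e^{-B}$, where $B\ge1$. Put $D=\int e^{\ip\xi{\theta-\theta_0}-\norm{\theta-\theta_0}^2/2}d\Pi$. Then $D\ge e^{-5B}$ with probability at least $1-e^{-B/8}$, and for every event $\mathcal A$,
\[
\bbE_{\theta_0}\Pi(\mathcal A\mid y)\le e^{-B/8}+e^{5B}\Pi(\mathcal A).
\]
\end{lemma}

\section{Proofs of results in Sections \ref{sec:prior} and \ref{sec:post}}\label{sec:proofs}

Under the posterior, the average grey level is $\mathrm N(\bar y,1/n)$ and independent of the centred image. It adds a nonnegative term of expectation $2$ to $\norm{\theta-\theta_0}^2$. We therefore replace $y,\xi,\theta,\theta_0$ by their projections on $H$, except when quoting Lemma \ref{lem:site}(i), which concerns the full image. Then $\theta\mid y,\tau,\psi\sim\mathrm N(Sy,S)$.

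\subsection*{Proof of Theorem \ref{thm:stripe}}

Let $u\in H$. The contribution of a segment $I_j$ to $\ip{\theta_0}u$ is at most $a\ell^{1/2}(\sum_{x\in I_j}u_x^2)^{1/2}$ in absolute value. Since $\theta_0$ sums to zero on $I_j$, it is also at most
\[
a\ell\sum_{e\subset I_j}|\nabla_eu|\le a\ell^{1/2}\Big(\tau^2\ell\sum_{e\subset I_j}r_e\Big)^{1/2}\Big(\sum_{e\subset I_j}\frac{(\nabla_eu)^2}{\tau^2r_e}\Big)^{1/2}.
\]
Use the first bound if $\tau^2\ell\sum_{e\subset I_j}r_e>1$ and the second otherwise. Summing by Cauchy--Schwarz, and applying Lemma \ref{lem:detour}(i) and \eqref{eq:var}, we obtain
\begin{equation}\label{eq:SY}
\theta_0^\T S\theta_0\le C_1\ell a^2\,Y .
\end{equation}

Put $\alpha=1/(C_1m)$ and $\lambda^2=2\alpha/(\ell a^2)$, so that $\lambda^2\norm{\theta_0}^2/2=\alpha M$. If $\theta\sim\Pi_\tau$ then $\lambda\theta\sim\Pi_{\lambda\tau}$. Apply \eqref{eq:soft} and \eqref{eq:SY} to the stripe image $\lambda\theta_0$ at scale $\lambda\tau$, and integrate out $\psi$ with Lemma \ref{lem:mgf}:
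\[
\bbE_\tau e^{-\lambda^2\norm{\theta-\theta_0}^2/2}\le e^{-\alpha M}\,\bbE_{\lambda\tau}e^{Y/m}
\le\exp\{-\alpha M+2\alpha C_2M\tau^2\ell/a^2\}.
\]
If $\tau^2\ell\le a^2/(8C_2)$, the right side is at most $e^{-3\alpha M/4}$. On the ball in the theorem the integrand is at least $e^{-\alpha M/4}$, so the ball has mass at most $e^{-\alpha M/2}$. Take $c_1=\min\{\alpha/2,1/(8C_2)\}$. \qed

\subsection*{Proof of Theorem \ref{thm:mass}}

Let $u$ attain the minimum in $\W_\tau(\theta_0)$. Truncating $u$ to the range of $\theta_0$ and then centring it does not increase the energy. We may thus assume that $u\in H$ and $\max u-\min u\le n$. Let $J=\{e:|\nabla_eu|>\tau\}$.

Draw $\psi$ from the prior. Obtain $\psi'$ by replacing the coordinates in $J$ with independent draws from $f$ conditioned on $[n^4,n^{4\beta}]$. Let $\Phi(\psi)$ be the right side of \eqref{eq:soft} at $z=\theta_0$. By the form of the law of $\psi$ and by (B),
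\begin{equation}\label{eq:change}
\bbE\,\Phi(\psi)\ge n^{-4\beta|J|}\,\bbE\big[\Phi(\psi')\,w(\psi')/w(\psi)\big].
\end{equation}

Put $X=\sum_{e\in J}\log_+(\psi'_e/\psi_e)$. Lemma \ref{lem:site}(ii) with $\sigma=\tau$ gives $\bbE\log_+(1/\psi_e)\le C$, so $\bbE X\le C|J|\log n$. By \eqref{eq:w}, $w(\psi')/w(\psi)\ge e^{-X/2}$.

Next, $\det(I+\Sigma)=\det(L_\psi+\tau^2I)/\det L_\psi$ is nondecreasing in $\psi$. Passing from $\psi$ to $\psi\vee\psi'$ decreases the numerator and divides the denominator by at most $e^X$. Hence, with primes denoting evaluation at $\psi'$,
\[
\log\det(I+\Sigma')\le\tr\Sigma+X .
\]

Finally, take $\tilde u$ from Lemma \ref{lem:smooth} with $\sigma=\tau$. On $J$ we have $(\nabla_e\tilde u)^2/(\tau^2\psi_e')\le1$. So \eqref{eq:var} gives
\[
\theta_0^\T(I-S')\theta_0\le2\norm{\theta_0-u}^2+2\norm{u-\tilde u}^2+\sum_{e\notin J}\frac{(\nabla_e\tilde u)^2}{\tau^2\psi_e}+|J|,
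\]
whose expectation is at most $C\W_\tau(\theta_0)$. Jensen's inequality in \eqref{eq:change}, Lemma \ref{lem:haar}(i) and $|J|\le\W_\tau(\theta_0)$ now give \eqref{eq:mass}.

For \eqref{eq:approx} we combine Lipschitz truncation \cite{AF} with random rounding. Write $V=\TV(\theta_0)$. Let $\mathcal D(x)$ be the maximum of $|Q|^{-1}\sum_{e\subset Q}|\nabla_e\theta_0|$ over cubes $Q$ containing $x$. By the Hardy--Littlewood maximal inequality, the set $Z=\{\mathcal D>\tau^{3/2}\}$ has at most $CV\tau^{-3/2}$ points. On a cube $Q$ of side $s$ we have the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\sum_{x\in Q}|u_x-\bar u_Q|\le Cs\sum_{e\subset Q}|\nabla_eu|,
\end{equation}
where $\bar u_Q$ is the average of $u$ on $Q$. Start from a smallest cube containing $x$ and $x'$, and apply \eqref{eq:poincare} along nested cubes of geometrically decreasing side that shrink to each of the two points. This gives
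\[
|\theta_0(x)-\theta_0(x')|\le C\operatorname{dist}(x,x')\{\mathcal D(x)+\mathcal D(x')\}.
\]
So $\theta_0$ agrees off $Z$ with a $C\tau^{3/2}$-Lipschitz image $z$, and $\TV(z)\le V+C\tau^{3/2}|Z|\le CV$.

Let $\delta=\tau^{1/2}$, let $U$ be uniform on $[0,1)$, and set
\[
u=z+\delta\lfloor(\theta_0-z)/\delta+U\rfloor .
\]
Then $u=\theta_0$ off $Z$, and $|u-\theta_0|\le\delta$ on $Z$. The integer part changes across $e$ with probability at most $|\nabla_e(\theta_0-z)|/\delta$, and otherwise $\nabla_eu=\nabla_ez$. The expected energy of $u$ is therefore at most
\[
\delta^2|Z|+CV/\delta+C\tau^{3/2}\,\TV(z)/\tau^2\le CV\tau^{-1/2}.
\]
This proves \eqref{eq:approx}. \qed

\subsection*{Proof of Theorem \ref{thm:lower}}

The following construction serves for Theorem \ref{thm:mean} as well. Let $\kappa\in(0,1)$ be either a constant or a constant multiple of $(\log n)^{-3}$. Let $\ell$ be the least even integer not below $(\Lambda_n/v)^{2/5}$, and put
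\[
a=(\kappa/\ell)^{1/2},\qquad k=\lfloor vN/(4a)\rfloor,\qquad\sigma=\kappa/\ell .
\]
By \eqref{eq:v}, $a\to0$, $k\to\infty$ and $k\ell/N\le v\ell^{3/2}\kappa^{-1/2}\to0$. So for large $N$ these parameters define a stripe image $\theta_0$ bounded by one. By \eqref{eq:stripe} it lies in $\Theta(v)$, and
\begin{equation}\label{eq:M}
\norm{\theta_0}^2=\kappa M,\qquad
\frac{n\Lambda_n}{8\ell^2\sqrt\kappa}\le M\le\frac{n\Lambda_n}{\ell^2\sqrt\kappa},\qquad M\ge N .
\end{equation}
For the present proof, fix $\kappa\le c_1$ so small that
\[
B:=\norm{\theta_0}^2+C_0n\sigma^2\Lambda_n\le(\kappa+8C_0\kappa^{5/2})M\le c_1M/4 .
\]

For $\tau\ge\sigma$, Lemma \ref{lem:site}(i) bounds the posterior mass of $\{\norm{\theta-\theta_0}^2\le c_2n\sigma^2\}$ by $2^{-n}$.

For $\tau\le\sigma$ consider the ball $\mathcal B=\{\norm{\theta-\theta_0}\le\norm{\theta_0}/2\}$. Write $\mathcal L(\theta)=e^{\ip\xi{\theta-\theta_0}-\norm{\theta-\theta_0}^2/2}$ for the likelihood ratio. The prior is centred, so Jensen's inequality and Lemma \ref{lem:haar}(i) give
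\[
\inf_{\tau\le\sigma}\int\mathcal L\,d\Pi_\tau\ge e^{-B}\quad\text{on the event }\ip\xi{\theta_0}\le\norm{\theta_0}^2/2 .
\]
The probability of this event tends to one.

Since $\sigma^2\ell=\kappa a^2$, Theorem \ref{thm:stripe} gives $\Pi_\tau(\mathcal B)\le e^{-c_1M}$. Markov's inequality for $\norm\theta^2$ gives $\Pi_\tau(\mathcal B)\le C\tau^2/\sigma^2$. Taking the geometric mean, $\Pi_\tau(\mathcal B)\le C(\tau/\sigma)e^{-c_1M/2}$.

Let $\tau_j=\sigma(1+1/n)^{-j}$ for $j\ge0$. The function $\rho$ decreases on $(0,\infty)$, and the normalizing constant of \eqref{eq:prior} is proportional to $\tau^{n-1}$. Hence $\Pi_\tau\le e\,\Pi_{\tau_j}$ for $\tau_{j+1}\le\tau\le\tau_j$. As $\bbE_{\theta_0}\mathcal L(\theta)=1$,
\[
\bbE_{\theta_0}\sup_{\tau\le\sigma}\int_{\mathcal B}\mathcal L\,d\Pi_\tau\le e\sum_{j\ge0}\Pi_{\tau_j}(\mathcal B)\le Cne^{-c_1M/2}.
\]
It follows that $\bbE_{\theta_0}\sup_{\tau\le\sigma}\Pi_\tau(\mathcal B\mid y)\le o(1)+Cne^{-c_1M/4}\to0$.

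Both squared radii, $c_2n\sigma^2$ and $\kappa M/4$, are at least $cn/\ell^2\ge cn(v/\Lambda_n)^{4/5}$. \qed

\subsection*{Proof of Theorem \ref{thm:mean}}

Use the same construction with $\kappa=\kappa_0(\log n)^{-3}$, where the constant $\kappa_0$ is chosen below. The constants $C$ in this proof do not depend on $\kappa_0$. Put $\Delta=\norm{\theta_0}^2$ and $R=\bbE_{\theta_0}\norm{\hat\theta-\theta_0}^2$. By \eqref{eq:M}, for large $N$,
\begin{equation}\label{eq:Delta}
n\sigma^2\log n\le\Delta\le n\sigma^2(\log n)^6,\qquad
M\sigma^2\ell^2\le\Delta,\qquad
\Delta\ge nv^{4/5}(\log n)^{-3/2}.
\end{equation}
Let $\bbP^*$ be the joint law of $y$ and a posterior draw of $(\tau,\psi)$, and put $\bar\tau=\min(\tau,1)\mathbf 1\{\tau>\sigma\}$.

We first show that large values of $\tau$ let noise into $\hat\theta$. Let $s\in[\sigma,1]$. By Lemma \ref{lem:smooth} for the posterior, with $J=\emptyset$, and by \eqref{eq:var},
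\[
\bbE[u^\T Su\mid y,\tau]\ge1/2
\]
whenever $\tau\ge s$, $\norm u=1$ and $\sum_e(\nabla_eu)^2\le cs^2$. The eigenvalues of the grid Laplacian are $4\sin^2(\pi j_1/N)+4\sin^2(\pi j_2/N)$, and $N\sigma\to\infty$. Hence $H$ contains $p\ge cns^2$ orthonormal vectors $u$ of this kind. Let $P$ be the projection on their span.

The Jacobian of $y\mapsto\hat\theta$ is the posterior covariance, which dominates $\bbE[S\mid y]$. Also $\norm{\hat\theta}\le\norm y$. Gaussian integration by parts therefore gives
\[
(pR)^{1/2}\ge\bbE_{\theta_0}\ip{P\xi}{\hat\theta-\theta_0}\ge\bbE^*\tr(PS)\ge(p/2)\,\bbP^*(\tau\ge s).
\]
Thus $\bbP^*(\tau\ge s)\le Cs^{-1}(R/n)^{1/2}$, and integration over $s$ yields
\begin{equation}\label{eq:taubar}
\bbE^*\bar\tau\le C(R/n)^{1/2}\log n .
\end{equation}

Next we control $T$ and $Y$ under the posterior. Let $G_0=(0,\sigma]$ and $G_j=(2^{j-1}\sigma,2^j\sigma]$, stopping at the first interval that contains $1$. By Jensen's inequality and Lemma \ref{lem:haar}(i), the prior conditioned on $\tau\in G_j$ satisfies the hypothesis of Lemma \ref{lem:ratio} with $B_j=\Delta+C_0n4^j\sigma^2\log n$. By Lemma \ref{lem:mgf} and \eqref{eq:Delta}, for a large constant $C_3$ this conditioned prior gives mass at most $e^{-6B_j}$ to $\{T>C_3B_j\}$. When $j=0$ the same is true of $\{Y>C_3B_0\}$. Apply Lemma \ref{lem:ratio} to each of the $O(\log n)$ intervals with $g(G_j)>0$, and note that $T\le2n$ always. We obtain an event $\mathcal G\subset\Omega$ with $\bbP^*(\mathcal G^c)\le3/n$ on which
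\[
T+Y\le C\Delta\ \text{ if }\tau\le\sigma,\qquad T\le Cn\bar\tau^2(\log n)^6\ \text{ if }\tau>\sigma .
\]

On $\mathcal G$, Lemma \ref{lem:haar}(ii) gives $y^\T Sy\le2\Delta+CT(\log n)^3$. We combine this with $(\theta_0^\T Sy)^2\le(\theta_0^\T S\theta_0)(y^\T Sy)$. If $\tau\le\sigma$, then $\theta_0^\T S\theta_0\le C\kappa\Delta$ by \eqref{eq:SY}, so $\theta_0^\T Sy\le C\kappa_0^{1/2}\Delta$. Choose $\kappa_0$ to make this at most $\Delta/4$. If $\tau>\sigma$, then $\theta_0^\T S\theta_0\le\Delta$, so $\theta_0^\T Sy\le C(n\Delta)^{1/2}\bar\tau(\log n)^{9/2}$.

Off $\mathcal G$ use $|\theta_0^\T Sy|\le\Delta^{1/2}\norm y$ and $\bbE\norm y^2\le2n$. By Cauchy--Schwarz this part contributes at most $C\Delta^{1/2}$ to the expectation. With \eqref{eq:taubar} we arrive at
\[
\Delta-(\Delta R)^{1/2}\le\bbE_{\theta_0}\ip{\hat\theta}{\theta_0}=\bbE^*\theta_0^\T Sy
\le\Delta/4+C\Delta^{1/2}+C(\Delta R)^{1/2}(\log n)^{11/2}.
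\]
Hence $R\ge c\Delta(\log n)^{-11}$, and the last inequality in \eqref{eq:Delta} completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:upper}}

Let $\tau_*$ attain the minimum in $\mathcal R=\mathcal R(\theta_0)$, and note that $\mathcal R\ge1$. We have $g([\tau_*/2,\tau_*])\ge\frac12\exp(-\tau_*^2n\log n)$, and $\W_\tau\le4\W_{\tau_*}$ on this interval. By Theorem \ref{thm:mass}, Lemma \ref{lem:ratio} applies with $B=C\mathcal R\log n$.

By Lemma \ref{lem:mgf}, the prior mean of $e^{T/m}$ is at most $\int e^{C_2n\tau^2}g(d\tau)\le2$ for large $N$. So $\{T>6mB\}$ has prior mass at most $2e^{-6B}$, and its expected posterior mass tends to zero.

Put $q=\theta_0^\T(I-S)\theta_0$. By \eqref{eq:soft}, the integral of the likelihood ratio against $\mathrm N(0,\Sigma)$ equals
\begin{equation}\label{eq:ml}
\det(I+\Sigma)^{-1/2}\exp\big\{\tfrac12\xi^\T S\xi+\ip\xi{S\theta_0-\theta_0}-\tfrac12q\big\}.
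\end{equation}
Apply Lemma \ref{lem:haar}(ii) with $u=S\theta_0$ and $z=\theta_0$, for which $\norm{u-z}^2+\norm u_\Sigma^2=q$. On $\Omega$, and for $T\le6mB$, it shows that \eqref{eq:ml} is at most $\exp\{-q/4+CB(\log n)^3\}$. Since $D\ge e^{-5B}$ with probability tending to one, the posterior concentrates on
\[
\{T\le6mB,\ q\le CB(\log n)^3\}.
\]
On this set and on $\Omega$,
\[
\norm{Sy-\theta_0}^2\le2\xi^\T S\xi+2q\le CB(\log n)^3,\qquad\tr S\le CB\log n .
\]
Markov's inequality for $\norm{\theta-Sy}^2$, whose conditional mean is $\tr S$, proves the first assertion. For the second, take $\tau=v^{2/5}$ in \eqref{eq:approx} to get $\mathcal R\le Cnv^{4/5}$ on $\Theta(v)$. \qed

\appendix
\section{Proofs of the auxiliary results}

\subsection*{Proof of Lemma \ref{lem:detour}}

Cauchy--Schwarz along the path that attains $r_e$ gives
\[
(\nabla_eu)^2\le r_e\sum_{e'\in\Gamma_e}(\nabla_{e'}u)^2/\psi_{e'} .
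\]
Each edge belongs to boundedly many sets $\Gamma_e$, which proves (i).

For (ii), let $t\ge9$ and fix the scales outside $\Gamma_e$. Let $\psi^*$ be obtained from $\psi$ by replacing each scale in $\Gamma_e$ with its minimum with $1$. If $r_e>t$, each of the three paths contains an edge $e_i$ with $\psi_{e_i}>t/9$. We pass from $\psi$ to $\psi^*$ in two stages.

First truncate the other thirteen scales. This does not decrease $w$. The endpoints of $e_i$ are now joined, through $e$ and the rest of the $i$th path, by at most nine edges of scale at most $1$. The effective resistance between them is thus at most $9$.

Next lower each $\psi_{e_i}$ to $1$. By the rank-one determinant formula, each step multiplies $\det L_\psi$ by at most $10$, and so multiplies $w$ by at least $(t/90)^{1/2}$. Therefore
\[
w(\psi)\,\mathbf 1\{r_e>t\}\le(90/t)^{3/2}\,w(\psi^*).
\]

On the other hand, $w(\psi)\ge w(\psi^*)\prod_{e'\in\Gamma_e}\min(1,\psi_{e'}^{-1/2})$ by \eqref{eq:w}. Both factors are nonincreasing in every coordinate, and $\int\min(1,\psi^{-1/2})f(d\psi)\ge\rho(1)\ge1/K$. Harris' inequality for the product measure $f^{\otimes\Gamma_e}$ gives
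\[
\int w(\psi)\,df^{\otimes\Gamma_e}\ge K^{-16}\int w(\psi^*)\,df^{\otimes\Gamma_e}.
\]
The conditional probability is therefore at most $K^{16}(90/t)^{3/2}$. \qed

\subsection*{Proof of Lemma \ref{lem:mgf}}

The $j$th summand $Y_j$ of $Y$ depends only on the scales in $\Gamma(j)=\bigcup_{e\subset I_j}\Gamma_e$. Each of these sets meets fewer than $m$ others, for some $m=m(d)$. Split the indices into $m$ classes so that the sets within a class are disjoint. By Lemma \ref{lem:detour}(ii) and the inequality $e^x\le1+2x$ on $[0,1]$,
\[
\bbE_\tau[e^{Y_j}\mid\psi_e,\ e\notin\Gamma(j)]\le1+C\tau^2\ell^2 .
\]
Within a class these bounds multiply, by successive conditioning. H\"older's inequality over the $m$ classes gives the claim for $Y$. The proof for $T$ is the same, with single edges in place of segments. \qed

\subsection*{Proof of Lemma \ref{lem:haar}}

Let $h_1,\dots,h_{n-1}$ be the orthonormal Haar basis of $H$. Each $h_i$ has zero sum and has modulus $s_i^{-d/2}$ on its support, a dyadic cube $Q_i$ of side $s_i$. Each dyadic cube of side at least two supports $2^d-1$ of them. By \eqref{eq:poincare},
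\begin{equation}\label{eq:haar}
|\ip u{h_i}|\le Cs_i^{1-d/2}\sum_{e\subset Q_i}|\nabla_eu| .
\end{equation}
Since $h_i^\T\Sigma h_i=\max_u\ip u{h_i}^2/\norm u_\Sigma^2$, Lemma \ref{lem:detour}(i) gives
\[
h_i^\T\Sigma h_i\le Cs_i^{2-d}\sum_{e\subset Q_i}\tau^2r_e .
\]
Summing over $i$ and using $\bbE r_e\le C$ gives the first bound in (i). The second follows because $h_i^\T Sh_i\le\min(1,h_i^\T\Sigma h_i)$ and each edge lies in $Q_i$ for at most $C\log n$ indices $i$.

For (ii), let $\Omega=\{\max_i|\ip\xi{h_i}|\le2(\log n)^{1/2}\}$. Let $J=\{e:\tau^2r_e>1\}$, so that $|J|\le T$, and expand $u-z$ in the Haar basis. At most $CT\log n$ of the cubes $Q_i$ contain an edge of $J$. Use Cauchy--Schwarz for these indices and \eqref{eq:haar} for the others. On $\Omega$ this gives
\[
|\ip\xi{u-z}|\le C(\log n)^{3/2}\Big\{T^{1/2}\norm{u-z}+\sum_{e\notin J}|\nabla_eu|+\TV(z)\Big\}.
\]
By Cauchy--Schwarz and Lemma \ref{lem:detour}(i), the sum is at most $CT^{1/2}\norm u_\Sigma$. Taking $z=0$ and using \eqref{eq:var} gives the bound on $\xi^\T S\xi$. \qed

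\subsection*{Proof of Lemma \ref{lem:site}}

The function $G(x)=-\log\rho(\sqrt x)$ is increasing and concave, because $\rho(\sqrt x)$ is a mixture of decreasing exponentials. By (A), for $0<t\le1$,
\begin{equation}\label{eq:G}
G'(t^2)\le\frac{G(t^2)-G(t^2/4)}{3t^2/4}\le\frac C{t^2}.
\end{equation}
Let $b=\sigma/\tau\le1$. Define $U(t)=G(t^2)$ for $|t|\ge b$, and $U(t)=G(b^2)+G'(b^2)(t^2-b^2)$ for $|t|<b$. Then $U$ is continuously differentiable and $U''\le2G'(b^2)\le C/b^2$. By concavity and (A), $\rho=e^{-U}\chi$ with
\[
1\le\chi(t)\le K\max\{1,(b/|t|)^{1/(4d)}\}.
\]

Colour the pixels even and odd as on a chessboard. For the posterior we work with the full image. For the prior we pin one odd pixel instead of centring, which does not change the joint law of the differences and the scales. Given the odd pixels, the even pixels, each taken with its $2d$ incident scales, are independent. The conditional density of an even pixel $\theta_x$ is proportional to
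\[
e^{-V(s)}\prod_{x'\sim x}\chi\big((s-\theta_{x'})/\tau\big),\qquad
V(s)=\sum_{x'\sim x}U\big((s-\theta_{x'})/\tau\big)+\tfrac12(s-y_x)^2,
\]
where the last term is absent for the prior.

We have $V''\le C/\sigma^2$. Expanding $V$ at its minimum shows that the probability density proportional to $e^{-V}$ is at most $C/\sigma$. The product of the $2d$ factors $\chi$ is at least one, and at most the average of their $2d$th powers. Hence, for every interval $I$,
\begin{equation}\label{eq:anti}
\bbP(\theta_x\in I\mid\text{odd pixels})\le C(|I|/\sigma)^{1/2}.
\end{equation}

If $\norm{\theta-\theta_0}^2\le c_2n\sigma^2$, at least $n/4$ of the $n/2$ even pixels are within $2c_2^{1/2}\sigma$ of their values in $\theta_0$. By \eqref{eq:anti} this has probability at most $2^{n/2}(Cc_2^{1/4})^{n/4}$, which proves (i) for small $c_2$.

For (ii), note that $\bbE[1/\psi_e\mid\theta]=2G'((\nabla_e\theta)^2/\tau^2)$. If $|\nabla_e\theta|\ge\varepsilon^{1/4}\sigma$, then \eqref{eq:G} and Markov's inequality give $\bbP(\psi_e<\varepsilon b^2\mid\theta)\le C\varepsilon^{1/2}$. Together with \eqref{eq:anti}, this yields
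\[
\bbP(\tau^2\psi_e<\varepsilon\sigma^2\mid\text{odd pixels})\le C\varepsilon^{1/8}.
\]
Choose at least $|A|/(2d)$ edges of $A$ with distinct even endpoints, and use conditional independence. \qed

\subsection*{Proof of Lemma \ref{lem:smooth}}

Call $e$ stiff if $e\notin J$ and $\tau^2\psi_e<\varepsilon\sigma^2$. At most $C^j$ connected sets of $j$ edges contain a given edge. By Lemma \ref{lem:site}(ii), we can therefore fix $\varepsilon$ so that a given edge lies in a stiff cluster with at least $j$ edges with probability at most $2^{-j}$.

Let $\tilde u_x$ be the average of $u$ over the stiff cluster of $x$, and let $o_x$ be the oscillation of $u$ on that cluster. If the cluster has $\nu$ vertices, then $o_x^2$ is at most $\nu$ times the sum of $(\nabla_eu)^2$ over its stiff edges. Hence
\[
\bbE\norm{\tilde u-u}^2\le\bbE\sum_xo_x^2\le C\sum_{e\notin J}(\nabla_eu)^2 .
\]
On stiff edges $\nabla_e\tilde u=0$. Any other edge $e=\{x,x'\}\notin J$ has $\tau^2\psi_e\ge\varepsilon\sigma^2$ and $|\nabla_e\tilde u|\le|\nabla_eu|+o_x+o_{x'}$. The lemma follows, since $\sigma\le1$. \qed

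\subsection*{Proof of Lemma \ref{lem:ratio}}

The ball $\{\norm{\theta-\theta_0}^2\le4B\}$ has prior mass at least $e^{-B}-e^{-2B}\ge e^{-2B}$. Let $\mu$ be the prior mean of $\theta-\theta_0$ conditional on this ball. Jensen's inequality gives $D\ge e^{-4B+\ip\xi\mu}$. Since $\norm\mu^2\le4B$, the event $\ip\xi\mu<-B$ has probability at most $e^{-B/8}$. The second claim follows because the numerator of $\Pi(\mathcal A\mid y)$ has expectation $\Pi(\mathcal A)$. \qed

\end{document}
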